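# Exact Rényi entropies of thermodynamic macrostates in the XXZ chain at roots of unity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve exactly the thermodynamic Bethe ansatz (TBA) equations for the stationary Rényi entropies of the XXZ chain at $\Delta=\pm\cos(\pi/p)$, for every integer Rényi index. The solution applies to a dense class of spin-flip symmetric macrostates, which contains those reached after quenches from the Néel and dimer states. We reduce the nonlinear integral equations to one linear sum rule for a rational function of bounded degree. As a consequence, the entropy densities after these quenches are rational multiples of logarithms of algebraic numbers. At $\Delta=\pm1/2$ we obtain closed forms, such as $\ln[16/(5+2\sqrt6)]$ per site for the second Rényi entropy after the Néel quench. We check one case with a transfer matrix calculation, which also gives the purity of a block of any length.

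## I. Introduction

Long after a quantum quench, a finite block of an integrable chain is described by a generalised Gibbs ensemble (GGE). The Rényi entropies

$$S^{(\alpha)}=\frac{1}{1-\alpha}\ln{\rm Tr}\,\rho^\alpha \tag{1.1}$$

of a large block are then extensive, with the same density as those of the GGE. Integer values of $\alpha$ are of special interest, because they are the ones accessible in cold-atom experiments [1].

Alba and Calabrese expressed these densities as free energies of a TBA whose driving terms are multiplied by $\alpha$ [2]. Mestyán, Alba and Calabrese showed that the driving terms can be reconstructed from the macrostate alone, which extends the method to generic macrostates [3]. In the XXZ chain the resulting equations were solved numerically, with analytic results in limits such as $\Delta\to\infty$ and $\alpha\to\infty$. Later work conjectured similar equations for the growth rate of the entropies [4], and obtained exact results for the Rule 54 cellular automaton [5]. To our knowledge, no stationary Rényi entropy with finite $\alpha>1$ is known in closed form for these quenches at finite $\Delta\neq0$.

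Here we solve the equations of Refs. [2,3] at $\Delta=\cos(\pi/p)$, for all $p\ge3$ and all positive integer $\alpha$. We work within the standard TBA description, and we take the stationary macrostates from the literature. Starting from these inputs, the solution is proved without approximation.

Several of our tools are known. The truncated Y-system is described in Refs. [6,7], and its periodicity in Ref. [8]. Solutions of Y-systems by cross-ratios appear in Ref. [9], and a three-term linear relation at $|\Delta|=1/2$ was exploited by Stroganov [10]. Contraction arguments for TBA equations are found in Ref. [11]. The relation between GGEs, transfer matrices and singularities of Y-functions is discussed in Ref. [12]. The new results are the exact solution of the Rényi problem, its algebraic nature, and the explicit entropies.

Section II introduces the model and its macrostates, and Sec. III sets up the Rényi TBA. The general solution is stated and derived in Sec. IV. We apply it at $\Delta=\pm1/2$ in Sec. V and test it in Sec. VI. Section VII contains our conclusions.

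## II. The XXZ model and its Bethe ansatz solution

We consider the periodic chain

$$H=\sum_{k=1}^L\left[\sigma^x_k\sigma^x_{k+1}+\sigma^y_k\sigma^y_{k+1}+\Delta(\sigma^z_k\sigma^z_{k+1}-1)\right],\qquad \Delta=\cos\gamma,\quad\gamma=\frac{\pi}{p}, \tag{2.1}$$

with integer $p\ge3$.

### A. Thermodynamic Bethe ansatz

There are $p$ types of strings: those of length $1,\dots,p-1$, and a one-string of negative parity [6]. We exchange the names of particles and holes for the last type. The densities $\rho_j$, $\rho_{{\rm h},j}$ and $\rho_{{\rm t},j}=\rho_j+\rho_{{\rm h},j}$ then obey

$$\rho_{{\rm t},j}=\delta_{j1}\,s+\sum_{k\sim j}s\star\rho_{{\rm h},k},\qquad s(x)=\frac{p}{2\pi\cosh px}. \tag{2.2}$$

Here $\star$ is convolution on the real line. The relation $k\sim j$ is adjacency on the chain $1,\dots,p-2$ with the nodes $p-1$ and $p$ both attached to $p-2$.

We set $Y_j=\rho_{{\rm h},j}/\rho_j$. Spin-flip symmetric macrostates have $Y_p=Y_{p-1}$ [13,14], and we restrict ourselves to them. It is then enough to keep $j\le p-1$ and use the matrix $I$ with $I_{p-2,p-1}=2$, all other $I_{j,j\pm1}=1$, and zeros elsewhere.

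We write $f^{[k]}(x)=f(x+ik\gamma/2)$ and $f^\pm=f^{[\pm1]}$. The open strip $|{\rm Im}\,x|<\gamma/2$ is denoted by $\mathcal P$. We call a macrostate *rational* if its $Y_j$ have three properties:

- they are rational functions of $e^{2x}$;
- they are non-negative on the real line (poles are allowed), with finite nonzero limits at $\pm\infty$;
- they satisfy the Y-system

$$Y_j^+Y_j^-=\prod_k(1+Y_k)^{I_{jk}}. \tag{2.3}$$

### B. Initial states

We consider quenches from

$$|\Psi_0\rangle\propto\big(|\!\uparrow\downarrow\rangle+b\,|\!\downarrow\uparrow\rangle\big)^{\otimes L/2},\qquad b=-\frac{\sin(\beta-\gamma/2)}{\sin(\beta+\gamma/2)},\quad 0\le\beta\le\frac\pi2 . \tag{2.4}$$

The values $b=0,-1,1$ give the Néel state, the dimer state and the triplet dimer. A rotation of one sublattice maps $H(\Delta)$ to $-H(-\Delta)$ and $b$ to $-b$, so negative $\Delta$ is covered as well.

The stationary Y-functions of two-site states are those of a boundary transfer matrix at zero Trotter number [13,15]. Their truncation at $\gamma=\pi/p$ is given in Ref. [16]. Define

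$$\phi(x)=\tfrac12\big[\coth(x+i\beta)+\coth(x-i\beta)\big],\qquad \Phi_n=\sum_{k=1}^n\phi^{[n+1-2k]}.$$

In this notation the known result is $1+Y_1=(1+\phi/\phi^{[2]})(1+\phi/\phi^{[-2]})$, and more generally

$$Y_j=\frac{\Phi_j\Phi_{j+2}}{\phi^{[j+1]}\phi^{[-j-1]}}\quad(j\le p-2),\qquad Y_{p-1}=\frac{\Phi_{p-1}}{\phi^{[p]}}. \tag{2.5}$$

Since ${\rm Re}\,\phi$ has the sign of ${\rm Re}\,x$, these functions are non-negative on the real line. The macrostates are therefore rational. Their coefficients are algebraic numbers whenever $b$ is algebraic.

## III. TBA approach for the stationary Rényi entropies

Following Ref. [3], we reconstruct the driving terms from the macrostate,

$$d_j=\ln Y_j-\sum_kI_{jk}\,s\star\ln(1+Y_k). \tag{3.1}$$

The GGE gives the weight $\exp(L\sum_{j=1}^p\int d_j\rho_{{\rm h},j})$ to each eigenstate, with $d_p=d_{p-1}$. Its $\alpha$-th power is governed by

$$\ln Y^{(\alpha)}_j=\alpha d_j+\sum_kI_{jk}\,s\star\ln\big(1+Y_k^{(\alpha)}\big). \tag{3.2}$$

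In all cases below, $d_j$ is bounded apart from finitely many logarithmic singularities. Then Eq. (3.2) has exactly one solution with $u_j=\ln Y_j^{(\alpha)}-\alpha d_j$ bounded. Indeed, $\ln(1+e^{\alpha d+u})$ has Lipschitz constant one in $u$, and $\int s=1/2$. With $h=2p-2$, the matrix $I$ has the positive eigenvector $w_j=\sin(j\pi/h)$ for $j\le p-2$, $w_{p-1}=1/2$, with eigenvalue $2\cos(\pi/h)$. The equation for $u_j$ is thus a contraction in the norm $\max_j\sup|u_j|/w_j$.

This solution is the dominant saddle point. For any densities, the Yang–Yang entropy density obeys

$$s_{\rm YY}\le\sum_{j=1}^p\int\Big[\rho_{{\rm t},j}\ln\big(1+Y_j^{(\alpha)}\big)-\rho_{{\rm h},j}\ln Y_j^{(\alpha)}\Big],$$

with equality when $\rho_{{\rm h},j}/\rho_j=Y^{(\alpha)}_j$. Densities with these ratios are obtained by iterating Eq. (2.2). Inserting Eqs. (2.2) and (3.2), we find that the maximum of $s_{\rm YY}+\alpha\sum_j\int d_j\rho_{{\rm h},j}$ is $\int s\ln(1+Y_1^{(\alpha)})$. Hence

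$$\Lambda_\alpha\equiv e^{(1-\alpha)S^{(\alpha)}/L}=\tau(0),\qquad \tau=\frac{T_1^{(\alpha)}}{\big(T_1^{(1)}\big)^\alpha},\qquad T_j^{(\alpha)}=e^{\,s\star\ln(1+Y_j^{(\alpha)})}. \tag{3.3}$$

This is the gapless counterpart of the one-string formula of Ref. [3].

## IV. Exact solution for rational macrostates

Given a function $\vartheta$, define $R_0=1$ and $R_m=1-\sum_{k=1}^m\vartheta^{[m+1-2k]}$.

**Main result.** Consider a rational macrostate. Let $N$ be the total number of zeros and poles of $Y_1,\dots,Y_{p-1}$ in $\mathcal P$, counted with multiplicity. For every positive integer $\alpha$ the following statements hold.

1. The solution of Eq. (3.2) is again a rational macrostate. Its last filling function $\vartheta=1/(1+Y_{p-1}^{(\alpha)})$ has degree at most $4p\alpha N$ in $e^{2x}$ and obeys the sum rule
$$\sum_{k=0}^{p-1}\vartheta(x+ik\gamma)=1. \tag{4.1}$$
It determines the whole solution through
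$$Y^{(\alpha)}_{p-1}=\frac{R_1}{\vartheta},\qquad Y^{(\alpha)}_{p-m}=\frac{R_mR_{m-2}}{\vartheta^{[m-1]}\vartheta^{[1-m]}}\quad(2\le m\le p-1). \tag{4.2}$$

2. It is the only real rational function of $e^{2x}$ obeying Eq. (4.1) for which the functions (4.2) meet two conditions. They are non-negative on the real line, with finite nonzero limits. Their zeros and poles in $\mathcal P$ are exactly those of the $Y_j$, with orders multiplied by $\alpha$.

3. If the $Y_j$ have algebraic coefficients, then $\Lambda_\alpha$ is an algebraic number.

For odd $p$ the entropy is read off directly:

$$\Lambda_\alpha=\lim_{x\to0}\prod_{k=1}^{(p-1)/2}\left[\frac{Y_{2k}^{(\alpha)}(x)}{Y_{2k}(x)^\alpha}\right]^{(-1)^{k-1}}. \tag{4.3}$$

We now derive these statements, dropping the label $\alpha$ where no confusion arises.

### A. From the integral equations to the Y-system

Call $f$ *regular* if it is meromorphic near the closed strip, analytic and nonzero in $\mathcal P$, and positive on the real line, and if $f$ and $1/f$ are bounded in the strip at large $|{\rm Re}\,x|$. The kernel $s$ is the Poisson kernel of $\mathcal P$ on its midline, and $f^+f^-=|f^+|^2$ for real $x$. Every regular function therefore satisfies

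$$\ln f=s\star\ln(f^+f^-). \tag{4.4}$$

There is a converse. Let $G$ be meromorphic in $\mathcal P$, with $G\ge1$ on the real line and $G$ bounded there at large $|x|$. Then $f=e^{s\star\ln G}$ is regular and $f^+f^-=G$.

To see this, note that $\ln|f|$ is the Poisson integral of $\frac12\ln G$ on both edges. This gives the bounds at large $|{\rm Re}\,x|$. Schwarz reflection continues $f$ across the edges wherever $G$ is finite. A real pole $x_0$ of $G$ has even order, and is first removed by a power of $\psi^+\psi^-(x-x_0)$. Here $\psi=(x^2+\gamma^2/4)/(x^2+\gamma^2)$ is regular, and the only real zero of $\psi^+\psi^-$ is a double one at the origin.

For a rational macrostate, define

$$D_j(x)=\prod_{\xi\in\mathcal P}\left[\tanh\frac{p(x-\xi)}{2}\right]^{n_{j,\xi}}, \tag{4.5}$$

where $n_{j,\xi}$ is the order of $Y_j$ at $\xi$, negative for a pole. Then $D_j^+D_j^-=1$ and $Y_j/D_j$ is regular. Equations (2.3) and (4.4) give $d_j=\ln D_j$.

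The solution of Eq. (3.2) is thus $Y_j^{(\alpha)}=D_j^\alpha e^{u_j}$. Since $u_j$ is a convolution with $s$, it is analytic in $\mathcal P$. Because $\alpha$ is an integer, $Y_j^{(\alpha)}$ is meromorphic there.

We can now apply the converse of Eq. (4.4) to $G=\prod_k(1+Y_k^{(\alpha)})^{I_{jk}}$. It shows that $e^{u_j}$ is regular and that $Y_j^{(\alpha)}$ solves the same Y-system (2.3). The Y-system then continues these functions meromorphically to the whole plane.

### B. The linear sum rule

Put $\vartheta=1/(1+Y_{p-1})$. For $m\ge2$, let $X_m$ be the second expression in Eq. (4.2). By the definition of $R_m$,

$$R_{m-1}^+=R_m+\vartheta^{[1-m]},\qquad R_{m-1}^-=R_m+\vartheta^{[m-1]},\qquad R_{m-2}=R_m+\vartheta^{[m-1]}+\vartheta^{[1-m]}.$$

It follows that

$$1+X_m=\frac{R_{m-1}^+R_{m-1}^-}{\vartheta^{[m-1]}\vartheta^{[1-m]}}. \tag{4.6}$$

We use this formula also to define $1+X_1=\vartheta^{-2}=(1+Y_{p-1})^2$. Direct multiplication then gives

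$$X_m^+X_m^-=(1+X_{m-1})(1+X_{m+1}),\qquad m\ge2 .$$

Equation (2.3) for $j=p-1$ says that $Y_{p-2}=X_2$. The equations for $j=p-2,\dots,2$ give $Y_{p-m}=X_m$ by induction. The equation for $j=1$ becomes $X_p=0$, that is, $R_pR_{p-2}=0$. By Eq. (4.6), $R_{p-2}$ is not identically zero, since $1+Y_1$ is not. Hence $R_p=0$, which is Eq. (4.1).

Comparing Eq. (4.1) at $x$ and $x+i\gamma$ shows that $\vartheta$ has period $i\pi$. Conversely, the same identities show that Eqs. (4.1) and (4.2) imply the Y-system.

### C. Rationality and uniqueness

We next express $\vartheta$ on the whole cylinder through the Y-functions in the strip. Fix $x$ with $-\gamma/2<{\rm Im}\,x\le0$. Let $\theta_1,\dots,\theta_p$ be the values of $\vartheta$ at the points

$$x,\quad x+i\gamma,\quad x-i\gamma,\quad x+2i\gamma,\quad\dots$$

Set $r_m=1-\theta_1-\dots-\theta_m$. Define $y_m=Y_{p-m}(x)$ for odd $m$ and $y_m=Y_{p-m}(x+i\gamma/2)$ for even $m$, with $y_p=0$. Then Eq. (4.2) reads

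$$y_1=\frac{r_1}{\theta_1},\qquad y_m=\frac{r_mr_{m-2}}{\theta_m\theta_{m-1}}.$$

Introduce the polynomials $A_{-1}=A_0=1$ and $A_m=A_{m-1}+y_mA_{m-2}$. Induction on $m$ gives

$$\frac{r_m}{\theta_m}=\frac{y_mA_{m-2}}{A_{m-1}},\qquad \frac{r_{m-1}}{\theta_m}=\frac{A_m}{A_{m-1}}.$$

Multiplying the resulting ratios $r_i/r_{i-1}$ for $i<m$, we obtain

$$\frac1{\theta_m}=\frac{A_mA_{m-2}}{y_1y_2\cdots y_{m-1}}. \tag{4.7}$$

For $0<{\rm Im}\,x\le\gamma/2$ the same formula holds with all shifts reversed. The two cases cover the cylinder.

The $Y_j$ and their inverses are bounded in the closed strip at large $|{\rm Re}\,x|$. By Eq. (4.7), $1/\vartheta$ is bounded at both ends of the cylinder. Being meromorphic and periodic, it is a rational function of $e^{2x}$. So are all the $Y_j^{(\alpha)}$.

It remains to bound the degree. Each $A_m$ is at most linear in each $y_i$. The pole order of $1/\theta_m$ is therefore at most twice the sum of the absolute orders of the $y_i$.

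Inside $\mathcal P$ these orders add up to $\alpha N$. On the upper edge, $|Y_j^+|^2=\prod_k(1+Y_k)^{I_{jk}}$ excludes zeros. It also bounds the total pole order there by $\alpha N$, since the columns of $I$ sum to at most two. Summing over the $p$ values of $m$ gives the degree bound $4p\alpha N$. This proves statement 1.

Now take any $\vartheta$ with the properties in statement 2. Its functions (4.2) solve the Y-system, and their ratios with $D_j^\alpha$ are regular. By Eq. (4.4) they solve Eq. (3.2) with bounded $u_j$. The uniqueness shown in Sec. III proves statement 2.

### D. The entropies

Assume that the $Y_j$ have algebraic coefficients. In the variable $\zeta=e^{2x}$, the strip is the sector $|\arg\zeta|<\gamma$, and shifts multiply $\zeta$ by roots of unity. The degree of $\vartheta$ is bounded. The conditions in statement 2 therefore form a first-order formula in its finitely many real coefficients, with algebraic parameters.

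Write $\vartheta$ in lowest terms with monic denominator. The formula then has a single solution. By the Tarski–Seidenberg theorem [17], a single point defined in this way has algebraic coordinates and can be found by a finite algebraic procedure. Hence all $Y_j^{(\alpha)}$ have algebraic coefficients.

With $T_0=1$, Eq. (3.2) contains the relations

$$Y_{p-1}=D_{p-1}^\alpha T_{p-2},\qquad Y_j=D_j^\alpha\,T_{j-1}T_{j+1}\quad(j\le p-3). \tag{4.8}$$

For odd $p$, the alternating product over even $j$ gives $T_1=\prod_k(Y_{2k}/D_{2k}^\alpha)^{(-1)^{k-1}}$. The factors $D_{2k}$ cancel in $\tau$. This yields Eq. (4.3), and $\Lambda_\alpha$ is algebraic.

For even $p$, define $\Pi[f](x)=\prod_{k=0}^{p-1}f(x+ik\gamma)^{(-1)^k}$. If $f$ has period $i\pi$, a shift by $i\gamma$ inverts $\Pi[f]$. Equation (4.6) with $m=p-1$ then gives $\Pi[1+Y_1]=\Pi[\vartheta]^{\pm2}$, with a sign that depends only on $p$.

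We evaluate the product $Y_{p-1}Y_{p-3}^{-1}Y_{p-5}\cdots Y_1^{\pm1}$ in two ways.

- In Eq. (4.2), all $R_m$ cancel except $R_{p-1}=\vartheta^{[p]}$. The product equals $1/\Pi[\vartheta]$.
- In Eq. (4.8), all $T_j$ cancel. The product is the $\alpha$-th power of a function independent of $\alpha$.

Therefore

$$G\equiv\tau^+\tau^-=\frac{1+Y_1^{(\alpha)}}{\big(1+Y_1^{(1)}\big)^\alpha}\qquad\text{satisfies}\qquad\Pi[G]=1 .$$

On the other hand, $\Pi[G]$ telescopes to $\tau^-(x)/\tau^-(x+i\pi)$. So $\tau$ is periodic. It is regular, and $\tau^+\tau^-=G$ continues it to a meromorphic function bounded at both ends of the cylinder. It is thus rational in $e^{2x}$.

Since $\tau$ has no zeros or poles in $\mathcal P$, all of them are shifts of those of $G$ by odd multiples of $i\gamma/2$. They lie at algebraic values of $e^{2x}$. The limit $\tau(+\infty)=G(+\infty)^{1/2}$ is algebraic too. Hence $\tau(0)$ is algebraic, which proves statement 3.

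### E. Generic macrostates and the gapped phase

Rational macrostates are dense among the symmetric macrostates whose driving terms are continuous and vanish at infinity. By the arguments above, any real non-negative products of the form (4.5) generate a rational macrostate. Two factors at $\xi=y\pm iv$ contribute

$$\ln\frac{\cosh p(x-y)-\cos pv}{\cosh p(x-y)+\cos pv}$$

to $d_j$. Take $n$ such pairs, or their inverses, with $\cos pv=c/2n$. As $n\to\infty$ their contribution tends uniformly to $\mp c/\cosh p(x-y)$.

These translates span a dense subspace, because the Fourier transform of $1/\cosh$ has no zeros. By the contraction property, $S^{(\alpha)}/L$ is continuous under uniform limits of the driving terms. The entropies of all these macrostates are therefore limits of exactly solvable ones.

The restriction on $\Delta$ cannot simply be dropped. For the dimer quench at $\Delta=\cosh\eta>1$, the Y-system is infinite and its shifts are $i\eta/2$. Each $D_n=e^{d_n}$ of Ref. [3] is even, has a double zero at the origin, and obeys $D_n^+D_n^-=1$.

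For even $\alpha$, an even solution $Y_n^{(\alpha)}$ thus has a zero of order $2\alpha$ at the origin and is positive at $i\eta/2$. Induction with the Y-system gives a pole of order $2\alpha\min(n,k-1)$ at $ik\eta/2$ for every $k\ge2$. With infinitely many poles, the solution cannot be rational in $e^{2ix}$.

## V. Rényi entropies after quenches at $\Delta=\pm1/2$

We now take $p=3$ and use the variable $z=2\cosh2x$. The strip $\mathcal P$ is mapped into ${\rm Re}\,z>1$, and $x=0$ corresponds to $z=2$. Equation (2.5) gives:

| State at $\Delta=1/2$ | $Y_1$ | $Y_2$ |
|---|---|---|
| Néel | $3(z^2-4)/(z-1)^2$ | $(2z-1)/(z-2)$ |
| dimer | $3(z-2)/(z+2)$ | $2(z-2)/(z+1)$ |
| triplet dimer | $3(z+2)/(z-2)$ | $2(z+2)/(z-1)$ |

The shifts $x\to x\pm i\pi/3$ send $z$ to $z',z''$, with $z'+z''=-z$ and $z'z''=z^2-3$. The three values share the same $t=z^3-3z$.

Let $\langle\cdot\rangle$ be the average over these three values. It is computed from $\langle z\rangle=0$, $\langle z^2\rangle=2$ and $\langle z^{n+3}\rangle=3\langle z^{n+1}\rangle+t\langle z^n\rangle$. For a polynomial $P$ we write $P^\circ(z)=P(z')P(z'')$.

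We look for $\vartheta=F/(3Q^\circ)$ with monic polynomials $F$ and $Q$. Equations (4.1)–(4.3) become

$$\langle FQ\rangle=QQ^\circ,\qquad Y_1^{(\alpha)}(-z)=\frac{3FQ^2}{F^\circ}(z),\qquad Y_2^{(\alpha)}=\frac{3Q^\circ}{F}-1,\qquad\Lambda_\alpha=\lim_{z\to2}\frac{Y_2^{(\alpha)}}{Y_2^{\,\alpha}}. \tag{5.1}$$

By statement 2, it suffices to exhibit a solution with the prescribed orders at $z=2$ and no other zeros or poles in ${\rm Re}\,z>1$. Positivity then follows from the limits $3$ and $2$ at infinity.

We shall use the Routh–Hurwitz criterion. A quartic $\sum_kc_ky^k$ with positive coefficients has all its zeros in ${\rm Re}\,y<0$ if $c_1c_2c_3>c_4c_1^2+c_0c_3^2$.

### A. The Néel state

For $\alpha=2$ take

$$F=(z^2-4)^2,\qquad Q=z^2-\sqrt6\,z+2 .$$

Both sides of the sum rule equal $t^2+3\sqrt6\,t+14$. The Y-functions are

$$Y_1^{(2)}=\frac{3(z^2-4)^2(z^2+\sqrt6z+2)^2}{(z^2-1)^4},\qquad Y_2^{(2)}=\frac{2z^4+3\sqrt6z^3+2z^2-3\sqrt6z+5}{(z^2-4)^2}.$$

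They have the required orders at $z=2$. In the variable $y=z-1$, the last numerator is

$$2y^4+(8+3\sqrt6)y^3+(14+9\sqrt6)y^2+(12+6\sqrt6)y+9,$$

which passes the criterion. Its value at $z=2$ is $45+18\sqrt6$. Therefore, at $\Delta=\pm1/2$,

$$\frac{S^{(2)}}{L}=\ln\frac{16}{5+2\sqrt6}\approx0.480 . \tag{5.2}$$

### B. The dimer state at $\Delta=-1/2$

This quench is equivalent to that of the triplet dimer at $\Delta=1/2$. For $\alpha=2$ take $F=(z-1)^2$ and $Q=z-1-\sqrt3$. Both sides of the sum rule equal $t-7-3\sqrt3$, and

$$Y_1^{(2)}=\frac{3(z+1+\sqrt3)^2}{(z-2)^2},\qquad Y_2^{(2)}=\frac{2z^2+(5+3\sqrt3)z+2+6\sqrt3}{(z-1)^2}.$$

For $\alpha=3$ take $F=(z-1)^3(z+1)$ and $Q=(z-2)(z-4)$. Both sides equal $(t-2)(t-52)$, and

$$Y_1^{(3)}=\frac{3(z+2)(z+4)^2}{(z-2)^3},\qquad Y_2^{(3)}=\frac{2(z+2)^2(z+5)}{(z-1)^3}.$$

In both cases all zeros have negative real part. At $z=2$, the function $Y_2^{(\alpha)}$ equals $8$, $20+12\sqrt3$ and $224$ for $\alpha=1,2,3$. Hence

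$$\frac{S^{(2)}}L=\ln\frac{16}{5+3\sqrt3}\approx0.451,\qquad\frac{S^{(3)}}L=\frac12\ln\frac{16}7\approx0.413 . \tag{5.3}$$

### C. The dimer state at $\Delta=1/2$

For $\alpha=2$ put $v=z+1$, and take

$$F=(z+1)^4(z+2)^2,\qquad Q=v^3-\frac{2\omega^2+2\omega-11}{\sqrt3}\,v^2+4\sqrt3\,\omega\,v-12\sqrt3 .$$

The difference $\langle FQ\rangle-QQ^\circ$ is a polynomial in $t$ of degree at most two. For every $\omega$, both $3Q^\circ$ and $F$ equal $1296+2376(z-2)+O((z-2)^2)$. Since $F$ has a fourth-order zero at $z=-1$, the difference has a double zero at $t=2$.

At $t=-2$ the difference equals $Q(1)[96-Q(1)Q(-2)]$, where the arguments are values of $z$. The sum rule therefore holds if

$$(\omega^2-2\omega-1-\sqrt3)(2\omega^2+14\omega+25+\sqrt3)=36 . \tag{5.4}$$

We choose the unique positive root, $\omega\approx3.03538$. The Y-functions are

$$Y_1^{(2)}=\frac{3(z-2)^2Q(-z)^2}{(z+1)^4(z+2)^4},\qquad Y_2^{(2)}=\frac{(z-2)^2\,n(z-1)}{F},$$

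where

$$Q\approx v^3-7.79v^2+21.03v-20.78,\qquad n(y)\approx2y^4+22.4y^3+95.2y^2+186.1y+144 .$$

The zeros of $Q$ have ${\rm Re}\,v>0$, because its signs alternate and $7.79\times21.03>20.78$. The quartic $n$ passes the criterion by a wide margin, $4.0\times10^5$ against $1.4\times10^5$. So there are no further zeros in ${\rm Re}\,z>1$.

Near $z=2$, the sum rule gives $Y_2^{(2)}=[\vartheta(z')+\vartheta(z'')]/\vartheta(z)\simeq6(z-2)^2/[Q(2)Q(-1)]$. We obtain

$$\frac{S^{(2)}}L=\ln\Big[8\big(2\omega^2-2\omega-7-3\sqrt3\big)\Big]\approx0.248 . \tag{5.5}$$

## VI. A benchmark using the six-vertex model

The second Rényi entropy in Eq. (5.3) can be evaluated without solving any TBA equation. Let $V$ be the six-vertex transfer matrix with weights $(2,1,\sqrt3)$, which commutes with $H$ at $\Delta=1/2$.

The dominant term in the eigenvalue of $VV^T$ gives the weight $W=(z-2)/(z+1)$ to each Bethe root. A two-string then has the weight $W^+W^-=(z-1)/(z+2)$, and the string of negative parity has the inverse weight. With $g_1=-\ln W$ and $g_2=-\ln(W^+W^-)$, Eq. (4.4) gives the decoupled driving terms

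$$d_1=g_1-s\star g_2=\ln\coth^2(3x/2),\qquad d_2=g_2-s\star g_1=0 .$$

These are the driving terms of the triplet dimer. Its GGE can thus be represented as $VV^T/{\rm Tr}(VV^T)$, a matrix product operator of bond dimension four.

Tracing out one site of $VV^T$ gives a matrix on the two auxiliary spins. Its leading eigenvalue is $8$, with eigenvector $|\!\uparrow\uparrow\rangle+|\!\downarrow\downarrow\rangle$. For $(VV^T)^2$ the corresponding matrix preserves the span of

$$|\!\uparrow\uparrow\uparrow\uparrow\rangle+|\!\downarrow\downarrow\downarrow\downarrow\rangle,\qquad|\!\uparrow\uparrow\downarrow\downarrow\rangle+|\!\downarrow\downarrow\uparrow\uparrow\rangle,\qquad|\!\uparrow\downarrow\downarrow\uparrow\rangle+|\!\downarrow\uparrow\uparrow\downarrow\rangle .$$

On these vectors it is, up to transposition,

$$M=\begin{pmatrix}26&6&24\\24&8&24\\6&6&8\end{pmatrix},$$

with eigenvalues $20\pm12\sqrt3$ and $2$. The leading eigenvalue divided by $8^2$ reproduces Eq. (5.3).

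For a block of $\ell$ sites in the infinite chain, the purity is $\frac12\,64^{-\ell}\,(1,1,0)M^\ell(1,1,0)^T$. Explicitly,

$${\rm Tr}\,\rho_\ell^2=\frac{3+\sqrt3}{6}\left(\frac{5+3\sqrt3}{16}\right)^{\ell}+\frac{3-\sqrt3}{6}\left(\frac{5-3\sqrt3}{16}\right)^{\ell}. \tag{6.1}$$

This equals $1/2$ for $\ell=1$, as it must. It also shows directly that, in this ensemble, the entropy of a block has the same density as the thermodynamic one.

## VII. Conclusions

We solved the Rényi TBA of Refs. [2,3] for all rational macrostates of the XXZ chain at $\Delta=\pm\cos(\pi/p)$ and all positive integer indices. Raising the GGE to the power $\alpha$ multiplies the orders of the zeros and poles of its Y-functions in the physical strip by $\alpha$. Together with the sum rule (4.1), this fixes the saddle point through a finite algebraic problem.

After quenches from the Néel and dimer states, the quantities $e^{(1-\alpha)S^{(\alpha)}/L}$ are algebraic numbers for every $p$. Equations (5.2), (5.3) and (5.5) give explicit values, and Eq. (6.1) gives a stationary purity at every block length.

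Our solution does not cover non-integer $\alpha$, other rational values of $\gamma/\pi$, or macrostates without spin-flip symmetry. We expect the last two cases to be accessible through the corresponding periodic Y-systems [7,9]. For $\Delta>1$ we showed that the dimer solution is not rational at even $\alpha$, so a different idea is needed there. It would also be interesting to know whether the growth rates of Ref. [4] admit an exact evaluation at roots of unity.
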